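\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lin}{\multimap}
\newcommand{\bv}{\rightarrow_v}
\newcommand{\oc}{{!}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\ETAS}{\textsf{ETAS}}
\newcommand{\EAL}{\textsf{EAL}}

\title{Elementary Bounds for the Call-by-Value Lambda Calculus\\
by Counting Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coppola, Dal Lago and Ronchi Della Rocca~\cite{CDR} assigned formulae of
Elementary Affine Logic to pure lambda terms. They proved that
call-by-value reduction, performed in any order, preserves types and obeys
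elementary bounds on both the number of steps and the size of reducts. We
give a short, self-contained proof of this result. A type derivation is
replaced by a labelling of the syntax tree which reduction does not alter.
The bounds then come from counting the nodes that ever appear in a
reduction sequence. Neither a substitution lemma for derivations nor a
decreasing measure is needed.
\end{abstract}

\section{Introduction}

Light logics~\cite{Girard,Asperti} restrict the exponential rules of linear
logic so that cut elimination stays within a given complexity class. Their
bounds do not pass automatically to the pure lambda terms they type,
because a $\beta$-step may copy an argument that the logic only allows to
be shared~\cite{BT04}. Coppola, Dal Lago and Ronchi Della Rocca showed
that, for Elementary Affine Logic (\EAL), this obstacle is removed by
substituting values only. Their type system \ETAS\ has two central
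properties~\cite[Theorems 4.6 and 5.11]{CDR}:
\begin{itemize}
\item Typing judgements are preserved by call-by-value reduction.
\item Suppose that $M$ has a derivation in which the rule $\oc$ is nested
  $d$ deep. Then the number of steps in any call-by-value reduction from
  $M$, and the length of any reduct, are bounded by an elementary function
  of the length of $M$. The function depends only on $d$.
\end{itemize}
We prove both directly from the rules of the system and in their original
generality: terms may be open, contexts are arbitrary, and redexes may be
contracted anywhere and in any order. The other results of~\cite{CDR},
such as type inference, are not treated here.

The proof rests on two observations. The first is that the rule $\oc$
changes no type at all if each formula is prefixed with one $\oc$ for every
instance of that rule below it. A derivation then amounts to a syntax tree
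whose nodes carry a type and a level. The level of a \emph{value} can be
read off its type, so a value fits exactly where a variable of the same
type stood.

The second concerns the number $c_i$ of nodes of level at most $i$ that
\emph{ever appear} in a reduction sequence. Each step of level at most $i$
destroys one of them. Only steps of level below $i$ create them, and each
such step at most squares the number seen so far. For an initial term of
length $n$ this gives
\[
  c_i\le n^{2^{c_{i-1}}},
\]
and the single number $c_d$ bounds both time and size.

Section~\ref{s:comp} relates the argument to earlier ones and
Section~\ref{s:prel} fixes notation. Section~\ref{s:etas} recalls \ETAS,
introduces the labelling and obtains subject reduction.
Section~\ref{s:bounds} proves the bounds, and Section~\ref{s:concl}
concludes.

\section{Comparison with Existing Work}\label{s:comp}

The proof in~\cite{CDR} transforms derivations. It uses a weakening lemma,
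a shifting lemma and a three-part substitution lemma, and then a second
version of each which controls the size of the derivation at every level.
These give inequalities for one step, which are summed over the phases of a
reduction sequence. We keep from that proof the induction on levels and the
fact that one step causes at most quadratic growth. The six lemmas and the
analysis by phases are no longer needed.

The principle that a step copies only material deeper than itself is due to
Girard~\cite{Girard}. His bounds, and those of Danos and Joinet~\cite{DJ},
are for a particular strategy. Terui~\cite{Terui} covers all strategies in
the polynomial case by a standardization theorem. The simplest earlier
proof we know of an elementary bound for all strategies is that of Madet
and Amadio~\cite[Section 2]{MA}, for a calculus with explicit modalities.
They estimate how one step changes the vector of sizes at each depth, feed
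this vector to a tower function, and show that the result decreases, using
an arithmetical lemma which shifts factors between the floors of the tower.
Applying their result to \ETAS\ would also require a translation and a
simulation. Our count needs no vector, tower measure or shift lemma, even
for their calculus (Remark~\ref{r:ma}). Dal Lago~\cite{DL} also counts
copies by induction on depth, namely the potential copies of the boxes of a
proof-net. These are defined through context semantics and must then be
related to cut elimination. We count the actual nodes of one given
sequence.

Replacing boxes by levels is an established idea~\cite{GMM,CM,BM}, and the
judgements of~\cite{MA} are indexed by absolute depths. Baillot and
Terui~\cite[Theorem 7]{BT05} characterize another \EAL\ type system by
conditions on decorated terms, and Lemma~\ref{l:char} is an analogue for
\ETAS. Our contribution is the use of such a description in place of the
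substitution lemmas, together with the cumulative count of
Proposition~\ref{p:count}.

\section{Preliminaries}\label{s:prel}

\begin{defi}[Terms, Types, Contexts]\hfill
\begin{enumerate}[i)]
\item Terms are given by $M::=x\mid\lambda x.M\mid MM$. The \emph{length}
  $L(M)$ is the number of nodes in the syntax tree of $M$, a node being a
  variable occurrence, an abstraction or an application.
\item A \emph{value} is a variable or an abstraction. We write $M\bv N$ if
  $N$ results from replacing any one subterm $(\lambda x.P)V$ of $M$, with
  $V$ a value, by $P\{V/x\}$.
\item Types are the \EAL\ formulae $A::=a\mid A\lin A\mid\oc A$. A type is
  \emph{modal} if it has the form $\oc A$, and \emph{linear} if not. Every
  type is uniquely of the form $\oc^kC$ with $C$ linear, and we call $k$
  its \emph{rank}.
\item A \emph{context} declares types for finitely many distinct variables.
  Prefixing each type in a context $\Gamma$ with $\oc$ gives $\oc\Gamma$.
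\end{enumerate}
\end{defi}

As usual, bound variables are renamed so as to differ from each other and
from the free and declared variables.

\section{The Elementary Type Assignment System}\label{s:etas}

\begin{defi}[\cite{CDR}]\hfill
\begin{enumerate}[i)]
\item Judgements have the form $\Gamma\mid\Delta\mid\Theta\vdash M:A$, where
  the three contexts have disjoint domains. The \emph{linear} context
  $\Gamma$ and the \emph{parking} context $\Theta$ contain linear types,
  and the \emph{modal} context $\Delta$ contains modal types.
  Table~\ref{t:etas} lists the rules of \ETAS.
\item The \emph{level} of a judgement in a derivation $\pi$ is the number
  of instances of the rule $\oc$ between it and the conclusion. The largest
  such level is $\partial(\pi)$.
\end{enumerate}
\end{defi}

\begin{table}[ht]
\centering
\fbox{\begin{minipage}{.95\textwidth}
\[
\frac{}{\Gamma,x:A\mid\Delta\mid\Theta\vdash x:A}\;A^L
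\qquad
\frac{}{\Gamma\mid\Delta\mid x:A,\Theta\vdash x:A}\;A^P
\]
\[
\frac{\Gamma,x:A\mid\Delta\mid\Theta\vdash M:B}
     {\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}\;I^L_{\lin}
\qquad
\frac{\Gamma\mid\Delta,x:A\mid\Theta\vdash M:B}
     {\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}\;I^I_{\lin}
\]
\[
\frac{\Gamma_1\mid\Delta\mid\Theta\vdash M:A\lin B\qquad
      \Gamma_2\mid\Delta\mid\Theta\vdash N:A}
     {\Gamma_1,\Gamma_2\mid\Delta\mid\Theta\vdash MN:B}\;E_{\lin}
\]
\[
\frac{\Gamma_1\mid\Delta_1\mid\Theta_1\vdash M:A}
     {\Gamma_2\mid\oc\Gamma_1,\oc\Delta_1,\oc\Theta_1,\Delta_2\mid\Theta_2
      \vdash M:\oc A}\;\oc
\]
\smallskip
\end{minipage}}
\caption{The rules of \ETAS.}\label{t:etas}
\end{table}

We now move the information in a derivation onto its subject.

\begin{defi}[Stratification]
Consider a judgement $\Gamma\mid\Delta\mid\Theta\vdash M:A$ which declares
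all the free variables of $M$. Give a type to each bound variable, and let
the declared variables have their declared types. The \emph{level}
$\ell(x)$ of a variable is the rank of its type. Give also to each node $u$
of $M$ a type and a level $\ell(u)\in\mathbb N$. The type and level of a
subterm are those of its root. Call a variable \emph{affine} if it is
declared in $\Gamma$ or is bound by an abstraction of its own level. This
labelling is a \emph{stratification} of the judgement if the following
hold.
\begin{enumerate}[(S1)]
\item $M$ has type $A$, and
  \begin{itemize}
  \item each occurrence of $x$ has the type and level of $x$;
  \item if $\lambda x.P$ has level $i$, then $x$, $P$, $\lambda x.P$ have
    types of the form $\oc^iB$, $\oc^iC$, $\oc^i(B\lin C)$;
  \item if $PQ$ has level $i$, then $P$, $Q$, $PQ$ have types of the form
    $\oc^i(B\lin C)$, $\oc^iB$, $\oc^iC$.
  \end{itemize}
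\item Levels never decrease from a node to its children.
\item Each affine variable has at most one occurrence.
\end{enumerate}
\end{defi}

By (S1), the level of a subterm is at most the rank of its type, \emph{with
equality if the subterm is a value}. This is the only property of values we
shall use.

\begin{exa}\label{e:two}
In $\underline2=\lambda x.\lambda y.x(xy)$, let $x$ have type
$\oc(a\lin a)$ and $y$ type $\oc a$. Put the root at level $0$ and all
other nodes at level $1$. Then $y$ is affine, $x$ is not, and we obtain a
stratification in which $\underline2$ has type
$\oc(a\lin a)\lin\oc(a\lin a)$.

For applications, level and rank may differ. If $\Gamma$ declares
$w:a\lin\oc a$ and $z:a$, then $wz$ has type $\oc a$ but level $0$, and
copying it would violate (S3). This is the counterexample to call-by-name
subject reduction in~\cite{CDR}.
\end{exa}

\begin{lem}[Stratification Lemma]\label{l:char}
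A judgement $\Gamma\mid\Delta\mid\Theta\vdash M:A$ has a derivation $\pi$
with $\partial(\pi)\le d$ if and only if it has a stratification in which
all nodes have level at most $d$.
\end{lem}

\begin{proof}
($\Rightarrow$) In a derivable judgement all free variables are declared,
and those of the linear context occur at most once. This follows by
induction on the derivation: $E_{\lin}$ splits the linear context, and the
linear context in the conclusion of $\oc$ contains no variable declared in
its premise.

In each judgement of $\pi$, prefix all types with $\oc^i$, where $i$ is the
level of that judgement. An instance of $\oc$ now changes neither the type
of its subject nor that of any variable of its premise, so each variable
has one type throughout. Each node of $M$ is introduced by exactly one
instance of a rule other than $\oc$. Give the node the level and the
prefixed type of the conclusion of that instance. The clauses of (S1) are
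then the prefixed rules; for the first clause, recall that the type in an
axiom is linear. Condition (S2) holds because levels do not decrease
towards the leaves of $\pi$. An affine variable belongs to $\Gamma$ or is
discharged by $I^L_{\lin}$, so (S3) follows from the first paragraph.

($\Leftarrow$) Let $X$ be a set of declared or bound variables, all of
level at least $i$. Define a triple of contexts $X_i$ by declaring $x:B$
for each $x\in X$ of type $\oc^iB$. The declaration goes in the modal
context if $\ell(x)>i$, in the linear context if $\ell(x)=i$ and $x$ is
affine, and in the parking context otherwise.

Let $P$ be a subterm of $M$ with $\ell(P)\ge i$ and type $\oc^iB$, and let
$X$ as above contain $\FV(P)$ and no variable bound in $P$. We derive
$X_i\vdash P:B$ with at most $d-i$ nested instances of $\oc$, by induction
on $P$ and then on $\ell(P)-i$.
\begin{itemize}
\item Let $\ell(P)>i$. Then $B=\oc C$ for some $C$, and by (S2) the free
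  variables of $P$ have level greater than $i$. By induction
  $\FV(P)_{i+1}\vdash P:C$. The rule $\oc$ turns these contexts into
  $\FV(P)_i$, which is entirely modal, and adds the rest of $X_i$.
\item Let $\ell(P)=i$ and $P=x$. Then $A^L$ or $A^P$ applies.
\item Let $\ell(P)=i$ and $P=\lambda x.Q$. Use the induction hypothesis for
  $Q$ and $X\cup\{x\}$. Either $\ell(x)>i$ and $I^I_{\lin}$ applies, or
  $\ell(x)=i$, so that $x$ is affine and $I^L_{\lin}$ applies.
\item Let $\ell(P)=i$ and $P=QR$. By (S3), no variable in the linear
  context of $X_i$ is free in both $Q$ and $R$. Divide these variables
  between $Q$ and $R$ accordingly, give the rest of $X$ to both, and use
  the induction hypothesis and $E_{\lin}$.
\end{itemize}
Finally take $P=M$, $i=0$ and $X$ the set of declared variables, for which
$X_0$ is $\Gamma\mid\Delta\mid\Theta$.
\end{proof}

Labelled terms are reduced like ordinary ones: all nodes and variables keep
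their labels, and copies inherit them. The \emph{level of a step} is the
level of the contracted redex.

\begin{lem}[Reduction Lemma]\label{l:red}
Let $\Gamma\mid\Delta\mid\Theta\vdash M:A$ be stratified, and let $M\bv N$
by contracting a redex $(\lambda x.P)V$ of level $k$.
\begin{enumerate}[i)]
\item If $x$ occurs more than once, then $k<\ell(x)\le\ell(u)$ for every
  node $u$ of $V$.
\item The inherited labels stratify
  $\Gamma\mid\Delta\mid\Theta\vdash N:A$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S1), $\lambda x.P$ has a type $\oc^k(B\lin C)$ and hence level $k$.
Both $x$ and $V$ then have type $\oc^kB$, and both $P$ and the redex have
type $\oc^kC$. Since $V$ is a value, $\ell(V)=\ell(x)\ge k$.

i) By (S3), $x$ is not affine, so $\ell(x)>k$. By (S2),
$\ell(u)\ge\ell(V)=\ell(x)$.

ii) Each occurrence of $x$ is replaced by a term of the same type and
level. The redex is therefore replaced by a term of the same type, whose
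level is $\ell(P)\ge k$. So (S1) and (S2) are preserved. Variables bound in
$V$ are renamed apart in each copy, so a variable $y$ can gain occurrences
only if it is free in $V$ and $x$ occurs more than once. In that case
$\ell(y)>k$ by i). But variables in $\Gamma$ have level $0$, and the binder
of $y$, if there is one, is an ancestor of the redex and has level at most
$k$. Thus $y$ is not affine, and (S3) is preserved.
\end{proof}

\begin{thm}[Call-by-Value Subject Reduction]
If $\Gamma\mid\Delta\mid\Theta\vdash M:A$ has a derivation $\pi$ and
$M\bv N$, then $\Gamma\mid\Delta\mid\Theta\vdash N:A$ has a derivation
$\rho$ with $\partial(\rho)\le\partial(\pi)$.
\end{thm}

\begin{proof}
Pass to a stratification by Lemma~\ref{l:char}, apply
Lemma~\ref{l:red}.ii), and pass back.
\end{proof}

\section{Bounds on Normalization Time}\label{s:bounds}

The bounds require only Lemma~\ref{l:red} and the direction ($\Rightarrow$)
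of Lemma~\ref{l:char}. In order to count the nodes of a whole reduction
sequence, we first say which nodes are the same before and after a step.

\begin{defi}\label{d:nodes}
A step contracting $(\lambda x.P)V$ \emph{destroys} the application node of
the redex, the node $\lambda x$ and the occurrences of $x$.
\begin{enumerate}[i)]
\item If $x$ occurs exactly once, then $V$ is moved to that position and
  its nodes survive.
\item Otherwise the nodes of $V$ are destroyed too. For each occurrence $o$
  of $x$ and each node $u$ of $V$, the step \emph{creates} a fresh node
  $(o,u)$, the copy of $u$ in the copy of $V$ placed at $o$. Its level is
  $\ell(u)$.
\end{enumerate}
All other nodes survive.
\end{defi}

\begin{exa}
Label $\underline2$ as in Example~\ref{e:two} and put $\lambda z.z$ at
level $1$. The term $\underline2\,(\lambda z.z)$ has ten nodes and reduces
to $\lambda y.y$ in three steps. The first has level $0$ and creates four
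nodes of level $1$. The other two have level $1$ and create none. So
fourteen nodes appear in all.
\end{exa}

Define functions $e_i:\mathbb N\to\mathbb N$ by
\[
  e_0(n)=n,\qquad e_{i+1}(n)=n^{2^{e_i(n)}}.
\]
Each $e_i$ is a fixed composition of exponentiations, and hence elementary.

\begin{prop}\label{p:count}
Let $M_0\bv\cdots\bv M_t$, where $M_0$ is stratified and $L(M_0)=n$. Let
$c_i$ be the number of nodes of level at most $i$ which belong to at least
one of $M_0,\dots,M_t$. Then, for every $i\in\mathbb N$:
\begin{enumerate}[i)]
\item the sequence has at most $c_i$ steps of level at most $i$;
\item $c_i\le e_i(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Each step destroys an application node of its own level, and no node is
destroyed twice.

ii) Every $M_j$ is stratified, by Lemma~\ref{l:red}.ii). If a step of level
$k$ creates a node $(o,u)$, then the substituted variable occurs more than
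once, and Lemma~\ref{l:red}.i) gives
\begin{equation}\label{eq:key}
  k<\ell(o)\le\ell(u).
\end{equation}
Count the nodes of level at most $i$ as they appear. The count starts at no
more than $n$. By~\eqref{eq:key}, only steps of level below $i$ can raise
it, and by i) there are at most $c_{i-1}$ of these, where $c_{-1}=0$. Again
by~\eqref{eq:key}, each node that such a step adds to the count is a pair
of distinct nodes already counted. So the step takes the count from $m$ to
at most $m+m(m-1)=m^2$. Hence $c_i\le n^{2^{c_{i-1}}}$, and ii) follows by
induction on $i$.
\end{proof}

\begin{thm}[Elementary Bounds]
Let $\pi$ be a derivation of $\Gamma\mid\Delta\mid\Theta\vdash M:A$, and
let $d=\partial(\pi)$. Then every call-by-value reduction sequence from $M$
has at most $e_d(L(M))$ steps, and every term in it has length at most
$e_d(L(M))$.
\end{thm}

\begin{proof}
Stratify the judgement by Lemma~\ref{l:char}, and let
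$M=M_0\bv\cdots\bv M_t$. Levels are inherited, so all nodes and all steps
have level at most $d$. By Proposition~\ref{p:count}, both $t$ and $L(M_t)$
are at most $c_d\le e_d(L(M))$. As this holds for every finite sequence,
there is no infinite one.
\end{proof}

This is Theorem 5.11 of~\cite{CDR}, with $p_d=q_d=e_d$. As in that paper,
the bound grows by two exponentials per level. We do not claim that this is
optimal.

\begin{rem}\label{r:ma}
The count uses only three facts: levels are inherited, each step destroys a
node of its own level, and created nodes satisfy~\eqref{eq:key}. They also
hold for the well-formed terms of~\cite[Section 2]{MA}, which are closed
under reduction~\cite[Proposition 2.4]{MA}, if levels are taken to be
depths. There, only a redex
$\mathsf{let}\ \oc x=\oc Q\ \mathsf{in}\ P$ can copy. If it has depth $k$,
then the occurrences of $x$ have depth $k+1$ and the nodes of $Q$ have
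depth at least $k+1$. So the same count bounds reduction lengths and sizes
in that calculus by $e_d$.
\end{rem}

\section{Conclusions}\label{s:concl}

Typability in \ETAS\ is expressed by three conditions on a labelled syntax
tree. Call-by-value reduction preserves them because the type of a value
determines its level. Subject reduction follows at once, and so does
inequality~\eqref{eq:key}. This inequality limits the number of nodes that
a reduction sequence can ever contain, and with it both the number of steps
and the size of the reducts.

\end{document}
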